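\documentclass[aps,prl,reprint,floatfix]{revtex4-1}
\usepackage{amsmath}
\begin{document}

\title{Search for dark bosons and light dark matter with photon beams in sequential Compton-like processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose to search for a dark photon, an axion-like particle, or a dark scalar $X$ by letting a tagged photon convert in a light active target, where the positron then annihilates resonantly, $e^+e^-\to X$. The net reaction is the Compton-like process $\gamma e^-\to Xe^-$ with a real intermediate positron. Within standard shower theory we prove a closed-form lower bound on its yield, valid for any target thickness and including ionization losses. We also derive a sum rule that limits the resonant yield of every electron, positron, or photon beam. In 2.1~m of plastic scintillator, the yield is at least 600 to 5000 times the Compton-like yield in the targets of GlueX, LEPS, and FOREST. Its mass average per beam particle is three times the ceiling for a positron beam on lead tungstate. Without background, one month at the tagged fluxes of these facilities reaches $\epsilon^2\simeq(3\text{--}5)\times10^{-13}$ at benchmark masses of 25--90~MeV, a factor of 3 to 45 below the bremsstrahlung reach of LDMX with $10^{16}$ electrons. The same process raises the visible signal at the Gamma Factory at least thirtyfold at 30 and 35~MeV. The yields are derived analytically, while the sensitivities depend on background levels that we assume.
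\end{abstract}

\maketitle

\section{Introduction}

Most of the matter in the Universe is known only through its gravitational pull~\cite{Zwicky}. One explanation that accelerators can test is a light particle $\chi$ which couples to electrons through a dark photon $A'$~\cite{Holdom,Caputo}, an axion-like particle $a$, or a dark scalar $\phi$. The leading searches for an invisible mediator use the bremsstrahlung-like process, or B-reaction~\cite{BEST}. NA64 has published results for $9.37\times10^{11}$ electrons~\cite{NA64}, and LDMX plans to collect $10^{16}$~\cite{LDMX}. Resonant annihilation of positrons on atomic electrons~\cite{Nardi,Marsicano} is more efficient where it is allowed. It has been used by NA64~\cite{NA64pos} and is the basis of proposals for Jefferson Lab~\cite{JPOS} and DarkSHINE~\cite{DarkSHINE}, both of which need a new positron beam.

Chakrabarty and Jaegl\'e~\cite{CJ} pointed out that existing tagged photon beams can join this search through the Compton-like process, or C-reaction, $\gamma e^-\to Xe^-$. Chakraborti, Feng, Koga, and Valli~\cite{GF} applied it to the proposed Gamma Factory, and judged that secondary production would change their reach little. In this paper we show that photon beams are far more sensitive than either study found. The dominant source is the sequential process, or S-reaction,
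\begin{equation}
\gamma Z\to e^-e^+Z,\qquad e^+e^-_{\rm atom}\to X .
\end{equation}

Annihilation of shower positrons was introduced for lepton dumps in Ref.~\cite{Marsicano} and is included in the simulation of Ref.~\cite{PETITE}. The advantage of light targets for reactions on atomic electrons is also known~\cite{GF}. To our knowledge, the yield bound, the use of shower moments as a ceiling on all resonant searches, and the resulting photon-beam sensitivities are new. We consider three scenarios: (1) the existing tagged-photon experiments, (2) a photon beam dump, and (3) a tagged photon beam on an active dump.

\section{Theory}

The mediators couple to the electron through
\begin{equation}
\Delta H=\int d^3x\;\bar\psi_e\left(\epsilon e\gamma^\mu A'_\mu+ig_{ae}\gamma_5a+y_e\phi\right)\psi_e .
\end{equation}
We denote the mediator mass by $M\gg m_e$ and the photon energy by $\omega$, and define
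\begin{equation}
E_r=\frac{M^2}{2m_e},\qquad x=\frac{E_r}{\omega},\qquad s\simeq2m_e\omega .
\end{equation}
The yield $Y$ is the number of dark photons per beam particle, divided by $\epsilon^2$.

For $m_e^2\ll s(1-x)^2$, the cross section of the C-reaction, Eq.~(A4) of Ref.~\cite{GF}, reduces to
\begin{align}
\sigma_C&=\frac{2\pi\alpha^2\epsilon^2}{s}\,c(x),\label{sigC}\\
c&=[x^2+(1-x)^2]\ln\frac{s(1-x)^2}{m_e^2}+\frac{(1-x)(1+7x)}{2}.\nonumber
\end{align}
The logarithm comes from the photon splitting into an electron and a virtual positron, at a cost of $\alpha/2\pi$. In matter the photon makes a real positron with a probability of order one per radiation length. This is the origin of the gain.

With $\Gamma_{ee}=\alpha\epsilon^2M/3$, a positron of energy $E$ annihilates into a narrow $A'$ with~\cite{Nardi}
\begin{equation}
\sigma_{\rm res}=\frac{2\pi^2\alpha\epsilon^2}{m_e}\,\delta(E-E_r).\label{sigR}
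\end{equation}
For $a$ and $\phi$, one replaces $\epsilon^2$ by $g_{ae}^2/8\pi\alpha$ or $y_e^2/8\pi\alpha$, here and in all S-reaction results on invisible decays. Let $T(E)\,dE$ be the mean positron track length in radiation lengths $X_0$, and let $n_e$ be the electron density. Then
\begin{equation}
Y_S=K\,T(E_r),\qquad K=\frac{2\pi^2\alpha}{m_e}\,n_eX_0 .\label{YS}
\end{equation}
Tsai's expression for $X_0$~\cite{Tsai} gives, for an element,
\begin{equation}
K=\frac{\pi^2m_e}{2\alpha^2\,[Z(L_{\rm rad}-f_Z)+L'_{\rm rad}]},
\end{equation}
where $L_{\rm rad}$ and $L'_{\rm rad}$ are the radiation logarithms and $f_Z$ is the Coulomb correction. The bracket is smallest for hydrogen, where it equals 11.45. In a compound $1/K$ is averaged over the electrons, so no material exceeds hydrogen (Table~\ref{tab:mat}).

\begin{table}[b]
\caption{Target constants, from the data of Ref.~\cite{PDG}. The ionization loss per radiation length, $E_c$, is raised above the critical energy to cover its logarithmic growth.}
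\label{tab:mat}
\begin{tabular}{lccc}
\hline
Material & $n_eX_0$ [$10^{24}$cm$^{-2}$] & $K$ [MeV] & $E_c$ [MeV]\\
\hline
Liquid H$_2$ & 37.66 & 4134 & 320\\
Scintillator & 14.31 & 1571 & 110\\
Graphite & 12.85 & 1410 & 90\\
PbWO$_4$ & 1.84 & 202 & --\\
W & 1.64 & 180 & --\\
Pb & 1.52 & 167 & --\\
\hline
\end{tabular}
\end{table}

We describe the shower in Approximation~B of Rossi and Greisen~\cite{RG}. Per radiation length, a lepton loses an energy $E_c$ continuously and radiates a fraction $v$ of its energy at the rate $R_b(v)dv$. A photon gives a fraction $u$ of its energy to a positron at the rate $R_p(u)du$. With complete screening,
\begin{equation}
R_b=\frac{4(1-v)}{3v}+v,\qquad R_p=1-\frac43u(1-u),
\end{equation}
and the total conversion rate is $\mu=7/9$. We will need the moment
\begin{align}
A(p)&=\int_0^1[1-(1-v)^p]\,R_b\,dv\nonumber\\
&=\frac43(H_{p+1}-1)+\frac12-\frac1{(p+1)(p+2)},
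\end{align}
where $H_p$ is the harmonic number and $A(1)=1$.

Our main result is the following. For a photon entering a target of $t$ radiation lengths, and for every $0<x<1$,
\begin{equation}
\boxed{\;Y_S\ \ge\ \frac{K}{\omega}\,\frac{R_*(x)}{\mu}\,\frac{F(t)}{D(x)}\;}\label{main}
\end{equation}
where $R_*(x)=R_p(\max\{x,\tfrac12\})$ and
\begin{align}
D&=\frac43\ln\frac1{1-x}+\frac{x}{1-x}\ln\frac1x-\frac x2+\frac{E_c}{\omega(1-x)},\label{D}\\
F&=1-\frac{\lambda e^{-\mu t}-\mu e^{-\lambda t}}{\lambda-\mu},\qquad \lambda=A\Big(\frac{x}{1-x}\Big).
\end{align}
The proof is given in the Appendix. It treats bremsstrahlung as a sequence of discrete emissions and needs no parametrization of the energy straggling~\cite{TsaiWhitis}. Since $F$ increases with $\lambda$, we may set $\lambda=1$ for $x\ge1/2$. This gives $F(4)=0.86$ and $F(5)=0.93$.

For a deep target and $E_c\ll\omega$, the product $xR_*/\mu D$ stays between 0.28 and 0.32 over $0.2\le x\le0.9$. In this range
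\begin{equation}
Y_S\ge0.28\,\frac{K}{E_r}\simeq\frac{m_e^2}{M^2}\times
\begin{cases}1700&\text{(scintillator)},\\4500&\text{(hydrogen)}.\end{cases}
\end{equation}
For comparison, the B-reaction yields roughly $10\,m_e^2/M^2$ in a thick target and $5t\,m_e^2/M^2$ in a thin one~\cite{BEST}.

For $t\ll1$, there are $tR_p(x)/\omega$ positrons per unit energy at depth $t$. To leading order in $t$,
\begin{equation}
Y_S=\frac K\omega\,R_p(x)\frac{t^2}2,\qquad \frac{Y_S}{Y_C}=\frac{\pi R_p(x)}{\alpha\,c(x)}\,t .\label{thin}
\end{equation}
The two reactions are of different order in $t$, so they add without double counting. As a check, the bound (\ref{main}) with $E_c=0$ recovers 73\% of Eq.~(\ref{thin}) at $x=0.5$ and 86\% at $x=0.9$.

To compare different beams of energy $E_0$, we average over the mass with a weight that compensates the $E_r^{-2}$ fall of a developed shower:
\begin{equation}
\Sigma=\int_0^{E_0}\Big(\frac{E_r}{E_0}\Big)^2Y\,dE_r .
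\end{equation}
We show in the Appendix that resonant production by all shower generations obeys
\begin{equation}
\Sigma\le K\times\begin{cases}0.088&e^-\text{ beam},\\0.285&\gamma\text{ beam},\\0.743&e^+\text{ beam},\end{cases}\label{sum}
\end{equation}
with equality for a deep target and $E_c/E_0\to0$. For a layered target the inequality holds with the largest $K$. In addition, $\Sigma\le Kt$ for any thickness.

Equations~(\ref{main}) and (\ref{sum}) are exact statements about the shower model. The model omits incomplete screening, ordinary Compton scattering and annihilation, hard Bhabha scattering, initial-state radiation, and the motion of the atomic electrons~\cite{Arias}. Since $T(E)$ is smooth, we expect corrections of order ten per cent for $x\le0.9$, and somewhat more at $\omega=1$~GeV.

\section{Experiments}

\subsection{Tagged-photon beam fixed target experiments}

We take the beams and targets listed in Ref.~\cite{CJ} and one month ($2.6\times10^6$~s) of running. GlueX has $N=1.3\times10^{14}$ photons of 9--11.5~GeV on 30~cm of liquid hydrogen. LEPS and LEPS2 have $1.3\times10^{13}$ photons of 1.4--2.4~GeV, and FOREST has $1.2\times10^{13}$ photons of 0.8--1.2~GeV, all on 5~cm cells.

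We first establish what the C-reaction can reach. Equation~(\ref{sigC}) gives $c\le\ln(s/m_e^2)+1/2$, so $\sigma_C\le155\,\epsilon^2~\mu$b at GlueX. This agrees with the 1.4~pb quoted in Ref.~\cite{CJ} for $\epsilon=10^{-4}$. The cell contains $1.27\times10^{24}$ electrons per cm$^2$. We define $y=\epsilon^2\alpha_D(m_\chi/M)^4$ and use the standard values $\alpha_D=0.5$ and $M=3m_\chi$, so that $y=\epsilon^2/162$. Even with full efficiency and no background, 2.3 events require
\begin{equation}
\epsilon^2\ge9\times10^{-11},\qquad y\ge5\times10^{-13}.\label{ceil}
\end{equation}
A longer target helps only until the tagged photon converts, after a mean column $n_eX_0/\mu$. An infinite hydrogen target therefore gives $y\ge1.4\times10^{-14}$. The other three beams are weaker. The value $y\sim10^{-16}$ in the conclusion of Ref.~\cite{CJ} thus does not follow from the cross section and luminosity stated there. We use Eq.~(\ref{sigC}) with full efficiency as the baseline.

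By Eq.~(\ref{thin}), the S-reaction overtakes the C-reaction at $t\simeq0.02$. It is already about twice as large in the unmodified GlueX cell, which has $t=0.034$ (Table~\ref{tab:yield}). Its electron, however, leaves at milliradian angles, inside the uninstrumented $1^\circ$ cone. Exploiting it requires a detector on the beam axis, which we discuss below.

\begin{table*}
\caption{Yields per photon, divided by $\epsilon^2$, for a narrow $A'$. The existing cells are evaluated with Eqs.~(\ref{sigC}) and (\ref{thin}). The last two columns are lower bounds from Eq.~(\ref{main}). Deep hydrogen ($X_0=8.9$~m) is shown only as the limiting case.}
\label{tab:yield}
\begin{tabular}{lccccccc}
\hline
Beam & $\omega$ [GeV] & $M$ [MeV] & $x$ & $Y_C$, cell & $Y_S$, cell & $Y_S$, $5X_0$ scintillator & $Y_S$, deep H$_2$\\
\hline
FOREST & 1 & 25 & 0.612 & $1.2\times10^{-4}$ & $4.5\times10^{-5}$ & 0.63 & 1.4\\
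LEPS(2) & 2 & 36 & 0.634 & $6.4\times10^{-5}$ & $2.3\times10^{-5}$ & 0.33 & 0.81\\
GlueX & 10 & 80 & 0.626 & $9.0\times10^{-5}$ & $1.6\times10^{-4}$ & 0.071 & 0.19\\
GlueX & 10 & 90 & 0.793 & $9.2\times10^{-5}$ & $1.8\times10^{-4}$ & 0.055 & 0.15\\
\hline
\end{tabular}
\end{table*}

\subsection{Beam-dump experiments}

The Gamma Factory layout of Ref.~\cite{GF} consists of 1~m of graphite ($t\ge4$), 2~m of lead, a 12~m decay volume, and a detector 3~m in diameter. It looks for $A'\to e^+e^-$. We keep this layout and take the option with $3\times10^{23}$ photons of 1.6~GeV. The C-reaction yield is $\sigma_C/\epsilon^2$ divided by the total photon cross section of 58~mb per electron~\cite{GF}.

At $M=30$~MeV we find $Y_C=6.5\times10^{-3}$, while Eq.~(\ref{main}) gives $Y_S\ge0.39$. At 35~MeV the values are $6.2\times10^{-3}$ and $0.28$. The geometrical acceptance of the S-reaction is at least 0.53 and 0.69, respectively (see the Appendix), and we grant the C-reaction full acceptance. An $A'$ from the C-reaction has an energy of at least $E_r$, so for long lifetimes it is no more likely to decay in the volume. The signal therefore grows by a factor of at least 30 at both masses.

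The rate scales as $\epsilon^4$, so the reach in $\epsilon$ improves by a factor of at least 2.3. The decay length of a resonantly produced $A'$ is $3/(2\alpha\epsilon^2m_e)$, independent of $M$. At 30~MeV, three events correspond to $\epsilon\simeq4\times10^{-9}$, against $1\times10^{-8}$ for the C-reaction. This gain requires no change to the apparatus or to the background assumption.

\subsection{Active beam-dump experiments}

For invisible decays, we propose to send the tagged beam into $5X_0$ (2.1~m) of plastic scintillator, followed by hermetic electromagnetic and hadronic calorimeters. The signature is a shower that starts with a conversion and deposits $\omega-E_r$. The missing energy forms a line at $M^2/2m_e$, whatever the tagged energy. As in NA64, we require at least half of the beam energy to be missing. The window $0.5\le x\le0.9$ covers 23--30, 32--43, and 71--96~MeV for $\omega=1$, 2, and 10~GeV. Intermediate masses need intermediate photon energies.

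Table~\ref{tab:yield} gives the yields. They exceed those of the C-reaction in the existing cells by factors of 600 to 5000. At 80~MeV, for example, a factor of 14 comes from the longer target and a factor of at least 54 from the change of reaction.

We parametrize the background by the probability $b$ that a photon fakes a signal. For a known background, the 90\% C.L. sensitivity at full signal efficiency is approximately
\begin{equation}
\epsilon^2\simeq\frac{2.3+1.28\sqrt{bN}}{N\,Y}.\label{reach}
\end{equation}
We consider $b=0$, which corresponds to the perfect veto of Ref.~\cite{CJ}, and $b=10^{-12}$, about twice the level estimated by NA64~\cite{NA64}.

The reaction $e^+e^-\to\nu\bar\nu$ has the same final state as the signal. Its cross section is $G_F^2s\sum_\nu(g_L^2+g_R^2)/6\pi=2.5\times10^{-41}$~cm$^2$ at 10~GeV, and it is proportional to $E$. For $E>\omega/2$, Eq.~(\ref{sum}) then limits it to $b<6\times10^{-16}$ in any material. Charged-current scattering on nucleons~\cite{Izaguirre} is larger. A cross section of order $10^{-38}$~cm$^2$ on $10^{25}$ nucleons per cm$^2$ gives $b\sim10^{-13}$ before the recoil is vetoed. This background and photonuclear reactions are more frequent in light targets~\cite{SHINEdesign}.

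False tags and pile-up of untagged photons are specific to photon beams, and they would be severe at the full GlueX intensity. They can be avoided by placing a converter of thickness $t_c\ll1$ and a magnet upstream, so that only momentum-analyzed positrons above $\omega/2$ reach the scintillator. The proof of Eq.~(\ref{main}) then applies, to first order in $t_c$, with $F\to\mu t_c(1-e^{-\lambda t})$. For $t_c=0.1$, the tagged GlueX photons supply 2~MHz of such positrons, the rate assumed in Ref.~\cite{JPOS}. The background-free reach at 80~MeV is then $\epsilon^2\simeq3\times10^{-12}$.

\section{Results and discussions}

\begin{table*}
\caption{Sensitivity to $\epsilon^2$ for a narrow invisible $A'$, from Eq.~(\ref{reach}) with full efficiency. The photon beams run for one month. The last two columns are not the collaborations' own curves. They use the approximate B-reaction yields of Ref.~\cite{BEST} with $b=0$, for $9.37\times10^{11}$ electrons on a thick target and $10^{16}$ electrons on $0.1X_0$.}
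\label{tab:reach}
\begin{tabular}{lccccccc}
\hline
& & C-reaction & \multicolumn{3}{c}{S-reaction (this work)} & \multicolumn{2}{c}{B-reaction}\\
Beam & $M$ [MeV] & cell, $b=0$ & scint., $b=0$ & scint., $b=10^{-12}$ & H$_2$, $b=0$ & NA64 & LDMX\\
\hline
FOREST & 25 & $1.7\times10^{-9}$ & $3.1\times10^{-13}$ & $9\times10^{-13}$ & $1.4\times10^{-13}$ & $6\times10^{-10}$ & $1.1\times10^{-12}$\\
LEPS(2) & 36 & $2.8\times10^{-9}$ & $5.4\times10^{-13}$ & $1.6\times10^{-12}$ & $2.2\times10^{-13}$ & $1\times10^{-9}$ & $2.3\times10^{-12}$\\
GlueX & 80 & $2.0\times10^{-10}$ & $2.5\times10^{-13}$ & $1.8\times10^{-12}$ & $9\times10^{-14}$ & $6\times10^{-9}$ & $1.1\times10^{-11}$\\
GlueX & 90 & $1.9\times10^{-10}$ & $3.2\times10^{-13}$ & $2.3\times10^{-12}$ & $1.2\times10^{-13}$ & $8\times10^{-9}$ & $1.4\times10^{-11}$\\
\hline
\end{tabular}
\end{table*}

Table~\ref{tab:reach} compares the three reactions on the same footing. Without background, the scintillator target improves on the NA64 exposure by three to four orders of magnitude in $\epsilon^2$. It improves on the full LDMX exposure by a factor of 3 to 45. With $b=10^{-12}$ it is comparable to a background-free LDMX at the two lower masses and six times better at the two higher ones. A $0.4X_0$ target would lower the LDMX entries by a factor of four. At 80~MeV, the NA64 entry is surpassed for any $b<4\times10^{-10}$, even if no background is subtracted. The GlueX reach at this mass corresponds to $g_{ae},y_e\simeq2\times10^{-7}$.

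The strongest competitors are the positron beams. Equation~(\ref{sum}) gives $\Sigma\le124$~MeV for positrons on lead, and $\Sigma\le150$~MeV for the PbWO$_4$ target of Ref.~\cite{JPOS}. The $0.1X_0$ tungsten target of Ref.~\cite{DarkSHINE} has $\Sigma\le18$~MeV. For $E_c\ll\omega$, a photon beam gives 447~MeV on deep scintillator and 1180~MeV on deep hydrogen. The advantage survives ionization losses: at 10~GeV, Eq.~(\ref{main}) on $0.2\le x\le0.9$ alone gives $\Sigma>160$~MeV for deep scintillator.

With the exposures of Refs.~\cite{JPOS,DarkSHINE}, $10^{13}$ and $3\times10^{14}$ positrons, one month at the GlueX flux gives about 40 and 10 times their mass-averaged resonant signal. Positron beams remain better for a narrow resonance close to $x=1$. The ceiling over all three beams and all amorphous targets is $\Sigma=3070$~MeV, attained by positrons on hydrogen. Photons on hydrogen are within a factor of 2.6 of it.

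For $\alpha_D=0.5$ and $M=3m_\chi$, the $A'$ is broad, with $\Gamma/M=0.152$ for a Dirac $\chi$. We then use the Breit--Wigner cross section with the decay factor $f(s')=(1+2m_\chi^2/s')\sqrt{1-4m_\chi^2/s'}$, where $s'=2m_eE$. With $\tan\vartheta=(s'-M^2)/M\Gamma$, Eq.~(\ref{YS}) becomes
\begin{equation}
Y_S=\frac K{E_r}\int\frac{d\vartheta}{\pi}\,\frac{f(s')}{f(M^2)}\,E\,T(E).
\end{equation}
For GlueX at 80~MeV, the interval $0.5\le E/\omega\le0.9$ contains $\int d\vartheta/\pi>0.68$. On this interval the ratio of decay factors exceeds 0.93, and the bound on $ET(E)$ exceeds 0.90 of its value at $E_r$. At least 57\% of the tabulated yield remains. The background-free reach is $y\simeq3\times10^{-15}$ at $m_\chi=27$~MeV, more than two orders of magnitude below Eq.~(\ref{ceil}).

A lower missing-energy threshold brings in the later shower generations. For $E_c\ll E\ll\omega$, a deep target has the classical asymptotic track length~\cite{RG}
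\begin{equation}
T(E)\simeq0.222\,\frac{\omega}{E^2}\Big(1-1.66\,\frac{E_c}{E}\Big).\label{asym}
\end{equation}
For GlueX photons on scintillator and $M=35$~MeV, this gives $Y_S\simeq2$ and $\epsilon^2\simeq9\times10^{-15}$, or $y\simeq5\times10^{-17}$ before the width correction. The level of $10^{-16}$ is therefore accessible in principle to the S-reaction. This last figure is an asymptotic estimate for an ideal detector that recognizes a 10\% energy deficit.

We have not simulated any detector, and we have not shown that $b\le10^{-12}$ can be achieved. The invisible-decay sensitivities are conditional on that level, and they degrade in inverse proportion to the signal efficiency. The yields and the sum rule do not depend on these assumptions.

\section{Conclusion}

In a target thicker than about $0.02X_0$, a photon beam produces dark bosons mainly by conversion followed by resonant annihilation. We have bounded this yield from below in closed form, and bounded the mass-averaged resonant yield of every electromagnetic beam from above. A scintillator active target increases the signal of existing tagged photon beams by about three orders of magnitude over the Compton-like proposal. Per beam particle, it also exceeds the mass-averaged resonant yield of the positron experiments considered here. If backgrounds can be held at the level reached by NA64, one month of running would match or surpass the full LDMX exposure at our benchmark masses between 25 and 90~MeV.

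\section{Appendix}

{\bf Lower bound on the yield}

The argument balances the flow of positrons through a given energy, in the spirit of the truncated-mean inequality of renewal theory~\cite{Erickson}. Fix $E=x\omega$. Consider an auxiliary ensemble of positrons injected at depth zero with unit density in initial energy $E_i\in(0,\omega)$. We ignore their descendants.

The rates of fractional energy loss do not depend on the energy. For a given history of emissions $v_j$, the energy at depth $t$ is therefore $\xi E_i-\eta$. Here $\xi=\prod_j(1-v_j)$, the term $\eta\ge0$ is due to ionization, and neither depends on $E_i$. Averaging over histories gives the spectrum
\begin{equation}
n(E,t)=\big\langle\xi^{-1}\,\Theta(\xi\omega-\eta-E)\big\rangle ,
\end{equation}
which is a non-increasing function of $E$.

The number of positrons above $E$ is
\begin{equation}
{\cal N}(t)=\Big\langle\Big(\omega-\frac{E+\eta}{\xi}\Big)_+\Big\rangle ,\qquad {\cal N}(0)=\omega-E .
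\end{equation}
With $p=x/(1-x)$, we have
\begin{equation}
\frac{\omega-E/\xi}{\omega-E}=1-p\Big(\frac1\xi-1\Big)\le1+p\ln\xi\le\xi^p .
\end{equation}
The emissions form a Poisson process, so $\langle\xi^p\rangle=e^{-tA(p)}$. Hence
\begin{equation}
{\cal N}(t)\le(\omega-E)\,e^{-\lambda t}.\label{decay}
\end{equation}

A positron of energy $E'>E$ falls below $E$ in a single emission at the rate $W(r)$, where $r=E/E'$ and
\begin{equation}
W(r)=\int_{1-r}^1R_b\,dv=-\frac43\ln(1-r)-\frac r3-\frac{r^2}2 .
\end{equation}
Adding the continuous flow and using the monotonicity of $n$,
\begin{align}
-\frac{d\cal N}{dt}&=E_c\,n(E,t)+\int_E^\omega n(E',t)\,W(E/E')\,dE'\nonumber\\
&\le n(E,t)\Big[E_c+E\int_x^1W(r)\frac{dr}{r^2}\Big].\label{balance}
\end{align}
A primitive of $-\ln(1-r)/r^2$ is $\ln r+(1-r)\ln(1-r)/r$. Therefore
\begin{equation}
\int_x^1W\frac{dr}{r^2}=\ln\frac1x+\frac{4(1-x)}{3x}\ln\frac1{1-x}-\frac{1-x}2 ,
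\end{equation}
and the bracket in Eq.~(\ref{balance}) equals $(\omega-E)D(x)$. Integrating over depth and using Eq.~(\ref{decay}),
\begin{equation}
\int_0^tn(E,t')\,dt'\ge\frac{1-e^{-\lambda t}}{D(x)} .\label{lemma}
\end{equation}

The real photon injects positrons at depth $t_0$ with density $e^{-\mu t_0}R_p(E_i/\omega)/\omega$. Only $E_i>E$ contributes, and there $R_p\ge R_*(x)$. Later generations can only add track length. Thus
\begin{equation}
T(E)\ge\frac{R_*}{\omega D}\int_0^te^{-\mu t_0}\big[1-e^{-\lambda(t-t_0)}\big]dt_0=\frac{R_*F(t)}{\mu\,\omega D}.
\end{equation}
Together with Eq.~(\ref{YS}), this proves Eq.~(\ref{main}).

{\bf Sum rule}

We use the moment method of Ref.~\cite{RG}. Let $I_j=\int(E/E_0)^pT_j(E)\,dE$ for $j=+,-,\gamma$, and let $\delta_j$ be 1 for the beam species and 0 otherwise. Define
\begin{align}
B(p)&=2\int_0^1u^pR_p\,du=\frac2{p+1}-\frac{8}{3(p+2)(p+3)},\nonumber\\
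C(p)&=\int_0^1v^pR_b\,dv=\frac1{p+2}+\frac4{3p(p+1)} .
\end{align}
We follow the mean of $\sum(E/E_0)^p$ for each species and integrate its rate of change over the target. This gives
\begin{align}
A\,I_\pm&\le\delta_\pm+\tfrac12B\,I_\gamma,\nonumber\\
\mu\,I_\gamma&\le\delta_\gamma+C\,(I_++I_-).
\end{align}
The terms dropped are the ionization loss and the particles that leave the target. Both are non-negative, and both vanish for a deep target with $E_c=0$. When $\Delta=\mu A-BC>0$, elimination gives
\begin{equation}
I_+\le\frac{\delta_+}A+\frac{B}{2\Delta}\Big[\delta_\gamma+\frac CA(\delta_++\delta_-)\Big].
\end{equation}
At $p=2$ we have $A=55/36$, $B=8/15$, $C=17/36$, and $\Delta=1517/1620$. The right-hand side is $432/1517=0.285$ for photons, $0.088$ for electrons, and $0.743$ for positrons. Since $\Sigma=KI_+(2)$, Eq.~(\ref{sum}) follows. Energy conservation gives $\sum(E/E_0)^2\le1$ at every depth, and hence $\Sigma\le Kt$.

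The same functions give the constants in Eq.~(\ref{asym}). The zero of $\Delta$ at $p=1$ gives $B(1)/2\Delta'(1)=0.222$, and the first order in $E_c$ gives $2\mu/\Delta(2)=1.66$.

{\bf Acceptance of the photon dump}

The $A'$ follows the direction of the positron. Before annihilating, the positron travels at most $4X_0$ with an energy above $E_r$. Gaussian multiple scattering then gives $\langle\theta^2\rangle\le4\,(21.2~{\rm MeV}/E_r)^2$~\cite{RG}, and we neglect emission angles of order $m_e/E_r$. The probability that $\theta<0.06$ is at least $1-\exp(-0.06^2/\langle\theta^2\rangle)$, which is 0.788 at 30~MeV and 0.944 at 35~MeV. Such an $A'$ points within 0.9~m of the axis at the detector.

It then suffices that both decay leptons land within 0.6~m of the $A'$ line. Their angles to this line are $\tan(\theta^*/2)/\gamma$ and $\cot(\theta^*/2)/\gamma$, where $\theta^*$ is the decay angle and $\gamma=M/2m_e$. For a decay at a distance $\ell$ from the detector, the condition is
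\begin{equation}
|\cos\theta^*|<z=\frac{\ell_0^2-\ell^2}{\ell_0^2+\ell^2},\qquad \ell_0=0.6\,\gamma~{\rm m}.
\end{equation}
For the distribution $1+\cos^2\theta^*$, this has probability $(3z+z^3)/4$, a convex function of $z>0$. For long lifetimes $\ell$ is uniform up to $L=12$~m, so $\langle z\rangle=(2\ell_0/L)\arctan(L/\ell_0)-1$, equal to 0.756 and 0.810 at the two masses. Jensen's inequality gives probabilities of at least 0.675 and 0.740. Multiplying by the pointing probabilities gives the acceptances 0.53 and 0.69 used in the text.

\end{document}
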